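\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}[definition]{Problem}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{claim}[definition]{Claim}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}

\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\title{Nearly optimal $r$-graphs in which\\ every $(r+1)$-set spans $0$ or $2$ edges}
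\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frankl and F\"uredi asked how dense an $r$-graph can be if each $(r+1)$-set of vertices spans either $0$ or $2$ edges. The asymptotic density is at most $1/r$, and Jain, Luo, and Mubayi recently gave a construction of density $\Omega(r^{-3})$. We construct such $r$-graphs of density $2^{-O(\log^* r)}/r$, where $\log^*$ is the iterated logarithm. In particular, the maximum density is $r^{-1+o(1)}$. If any even number of edges up to $2k$ is allowed, we show that the maximum density has order exactly $1/r$ for every fixed $k\ge 20$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The graphs in which no triple of vertices spans an odd number of edges are the complete bipartite graphs, so their largest asymptotic density is $1/2$. In 1984, Frankl and F\"uredi~\cite{FF} raised the corresponding question for $r$-uniform hypergraphs (\emph{$r$-graphs}). Call an $r$-graph a \emph{$\{0,2\}$-graph} if each $(r+1)$-subset of its vertex set spans $0$ or $2$ edges.

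\begin{problem}[Frankl and F\"uredi~\cite{FF}]\label{prob}
How many edges can an $r$-uniform $\{0,2\}$-graph on $n$ vertices have?
\end{problem}

Write $m(r)$ for the limit, as $n\to\infty$, of this maximum divided by $\binom nr$. Frankl and F\"uredi classified the $\{0,2\}$-graphs for $r=3$, and showed that $m(r)\ge 2^{1-r}$ by means of random points on a sphere. A counting argument of de Caen~\cite{dC} gives $m(r)\le 1/r$; see~\cite[Proposition~14]{GS}. For $r=4$ this upper bound is attained by tournament constructions of Baber and of Gunderson and Semeraro~\cite{GS}. The first polynomial lower bound is due to Jain, Luo, and Mubayi~\cite{JLM}, who proved $m(r)\ge 1/(32r^3)$ by blowing up the upper shadow of a constant weight code. To our knowledge, this was the best lower bound for large $r$.

Our main result shows that de Caen's bound is tight up to an extremely slowly growing factor. Let $\log^* r$ be the number of times that $\log_2$ must be applied to $r$ to reach a number at most $1$. We have not optimized the numerical constants.

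\begin{theorem}\label{thm:main}
For all integers $n\ge r\ge2$, there is an $r$-uniform $\{0,2\}$-graph $\mH$ on $n$ vertices with
\[
 |\mH|\ge \frac{2^{-34-10\log^* r}}{r}\binom nr .
\]
Consequently $2^{-O(\log^* r)}/r\le m(r)\le 1/r$, and $m(r)=r^{-1+o(1)}$.
\end{theorem}

Thus $1/(r\,m(r))$ grows more slowly than any fixed iterate of the logarithm. We do not know whether it is bounded; see Section~\ref{sec:con}.

If $(r+1)$-sets with a single edge are also permitted, Problem~\ref{prob} becomes the Tur\'an problem for $H_3^r$, the $r$-graph with $r+1$ vertices and three edges. The Tur\'an density $\pi(H_3^r)$ lies between $m(r)$ and $1/r$. Sidorenko~\cite{Sid} showed that it is at least $r^{-2}$, Clemen~\cite{Cle} gained a factor of order $\sqrt{\log r}$, and Yang and Zhu~\cite{YZ} reached $\Omega(r^{-1}(\log r)^{-2-\varepsilon})$. Pikhurko, Yang, and Zhu~\cite{PYZ} then proved $\pi(H_3^r)\ge(1/e-o(1))/r$, and they report that Pickhardt independently obtained the order $1/r$. These results give no lower bound for $m(r)$, since they do not exclude $(r+1)$-sets with one edge. Moreover, they use the freedom to discard unwanted edges, whereas a subgraph of a $\{0,2\}$-graph is usually not a $\{0,2\}$-graph.

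We also study a relaxation introduced in~\cite{JLM}.

\begin{definition}
For $k\ge1$, an $r$-graph is \emph{$k$-even} if the number of edges spanned by each $(r+1)$-set is even and at most $2k$. Let $M_{\le 2k}(n,r)$ be the largest size of a $k$-even $r$-graph on $n$ vertices, and let $m_{\le 2k}(r)=\lim_{n\to\infty}M_{\le 2k}(n,r)/\binom nr$.
\end{definition}

Being $k$-even passes to induced subgraphs. Hence $M_{\le 2k}(n,r)/\binom nr$ is nonincreasing in $n\ge r$ by averaging~\cite{KNS}, and the limit exists. Note that $m(r)=m_{\le 2}(r)$. For fixed $k\ge2$, it was shown in~\cite{JLM} that $m_{\le 2k}(r)=\Omega(r^{-1-4/k}(\log r)^{1/k})$. Since $m_{\le 2k}(r)\ge m(r)$, Theorem~\ref{thm:main} improves this for every $k$. For $k\ge20$ we determine the order of magnitude.

\begin{theorem}\label{thm:even}
For all integers $k\ge20$ and $r\ge2$,
\[
 \frac{2^{-14}}{r}\le m_{\le 2k}(r)\le\frac{2k}{r+1}.
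\]
\end{theorem}

Several ideas in the proofs come from earlier work. As in~\cite{JLM}, we extend a family of $(r-1)$-sets selected by a checksum of Graham--Sloane type~\cite{GrS}, and then blow up. Cutting the vertex set into parts and adding up colors assigned within the parts appears in~\cite{YZ}. Lemma~\ref{lem:hash} is a variant of the random linear map construction of~\cite{PYZ}. The proof of Theorem~\ref{thm:even} adapts the same construction, with caps replaced by the evasive sets of Dvir and Lovett~\cite{DL}. The main new ingredient is Proposition~\ref{prop:partition}, which partitions a complete hypergraph into few families that can each be thinned to $\{0,2\}$-graphs, in a way that is compatible with products. Its proof uses the simplicial cup product (see~\cite[Section~3.2]{Hat}) and a binary tree in the spirit of the stepping-up method~\cite{EHR}.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:even} in Section~\ref{sec:even}. Section~\ref{sec:con} discusses the remaining gap. We abbreviate $X\cup\{x\}$ and $X\setminus\{x\}$ to $X+x$ and $X-x$.

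\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The construction of~\cite{JLM} has about $r^2$ parts, so that a typical $r$-set meets each part at most once. Its checksum therefore takes about $r^4$ values. We use only $r^{1+o(1)}$ parts, which makes the checksum much cheaper. The price is that a typical $r$-set now meets many parts in several vertices, and we need a $\{0,2\}$-structure inside all of these parts at once.

We begin with blow-ups. For a map $\pi\colon V\to W$ and a family $\mC\subseteq\binom Wj$, let
\[
 \pi^{-1}(\mC)=\Bigl\{e\in\tbinom Vj:\pi(e)\in\mC\Bigr\}.
\]
Note that $\pi$ is injective on each member of this family. The next lemma is essentially contained in~\cite{JLM}.

\begin{lemma}\label{lem:blow}
If $\mC$ is $k$-even, then so is $\pi^{-1}(\mC)$. Moreover, if some $k$-even $r$-graph on $n\ge r^2$ vertices has at least $\beta\binom nr$ edges, then $m_{\le 2k}(r)\ge\beta/2$.
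\end{lemma}

\begin{proof}
Let $S\in\binom V{j+1}$. If $|\pi(S)|=j+1$, then $S$ spans as many edges as $\pi(S)$ does. If $|\pi(S)|=j$, then $S$ spans two edges when $\pi(S)\in\mC$ and none otherwise. If $|\pi(S)|<j$, it spans none. For the second statement, take all fibers of $\pi$ to have the same size, tending to infinity. The density tends to at least $\beta\prod_{i<r}(1-i/n)\ge\beta\bigl(1-\binom r2/n\bigr)\ge\beta/2$.
\end{proof}

Fix a finite field $\F$ of characteristic $2$ and a nonzero additive map $\tau\colon\F\to\F_2$. Vectors in $\F^t$ are multiplied coordinatewise. We say that $w\in\F^t$ \emph{passes} if $\tau(w_\nu)=1$ for all $\nu\in[t]$. If $w\in(\F^\times)^t$ and $\alpha\in\F^t$ is uniformly random, then $\alpha w$ passes with probability exactly $2^{-t}$.

\begin{definition}
Let $j\ge1$ and $t\ge0$. A family $\mC\subseteq\binom Vj$ is a \emph{$t$-class on $V$} if it has a \emph{labeling} $\phi\colon\mC\to(\F^\times)^t$ such that, for every $\alpha\in\F^t$,
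\[
 \mC[\alpha]=\{e\in\mC:\alpha\phi(e)\text{ passes}\}
\]
is a $\{0,2\}$-graph on $V$.
\end{definition}

Appending the coordinate $1$ to every label shows that a $t$-class is also a $(t+1)$-class. The empty family counts as a class.

\begin{lemma}\label{lem:ops}
Classes can be built in the following ways.
\begin{enumerate}[(a)]
\item If $\mC$ is a $t$-class on $W$ and $\pi\colon V\to W$ is any map, then $\pi^{-1}(\mC)$ is a $t$-class on $V$, with labeling $e\mapsto\phi(\pi(e))$.
\item If $\mC_1,\mC_2$ are $t$-classes on disjoint sets $V_1,V_2$, then $\mC_1*\mC_2=\{e_1\cup e_2:e_1\in\mC_1,\ e_2\in\mC_2\}$ is a $t$-class on $V_1\cup V_2$.
\item A union of $t$-classes of $j$-subsets of $V$ is a $t$-class, provided that $|e'\setminus e|\ge2$ whenever $e$ and $e'$ are taken from different classes.
\item Let $V$ be linearly ordered, let $\mC_1\subseteq\binom Va$ be a $t_1$-class, and let $\mC_2\subseteq\binom Vb$ be a $t_2$-class. Let $\mC_1\smile\mC_2$ consist of the $(a+b-1)$-sets whose first $a$ elements form a member of $\mC_1$ and whose last $b$ elements form a member of $\mC_2$. This is a $(t_1+t_2)$-class, labeled by concatenating the labels of these two members.
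\item If $|V|\le|\F|$, then $\binom Vj$ is a $(j-1)$-class.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:blow}. In (c) we keep all labels; no $(j+1)$-set contains members of two different classes.

For (b), label $e_1\cup e_2$ by $\phi_1(e_1)\phi_2(e_2)$. Suppose that $S=(e_1\cup e_2)+x$ with $e_1\in\mC_1$ and $e_2\in\mC_2$, and say $x\in V_1$. Every member of $\mC_1*\mC_2$ inside $S$ meets $V_2$ in $e_2$. So the edges of $(\mC_1*\mC_2)[\alpha]$ in $S$ correspond to the edges of $\mC_1[\alpha\phi_2(e_2)]$ in $e_1+x$, and there are $0$ or $2$ of them.

For (d), it suffices to show that $\mH_1\smile\mH_2$ is a $\{0,2\}$-graph whenever the $a$-graph $\mH_1$ and the $b$-graph $\mH_2$ are. Let $S=\{x_1<\dots<x_{a+b}\}$, and put $S_1=\{x_1,\dots,x_{a+1}\}$ and $S_2=\{x_a,\dots,x_{a+b}\}$. Let $n_1,n_2\in\{0,2\}$ count the edges of $\mH_1$ in $S_1$ and of $\mH_2$ in $S_2$. Let $\varepsilon_1$ and $\varepsilon_2$ be the indicators of $S_1-x_{a+1}\in\mH_1$ and $S_2-x_a\in\mH_2$. For $i\le a$, the set $S-x_i$ is an edge exactly when $S_1-x_i\in\mH_1$ and $\varepsilon_2=1$. For $i>a$, it is an edge exactly when $\varepsilon_1=1$ and $S_2-x_i\in\mH_2$. Thus $S$ spans
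\[
 \varepsilon_2(n_1-\varepsilon_1)+\varepsilon_1(n_2-\varepsilon_2)
\]
edges. If $\varepsilon_1=\varepsilon_2=1$, then $n_1=n_2=2$ and this number is $2$. Otherwise it is $0$, $n_1$ or $n_2$.

Part (e) is clear for $j=1$. For $j=2$, regard $V$ as a subset of $\F$ and label $\{x,y\}$ by $x+y\ne0$. The graph $\binom V2[\alpha]$ joins $x$ and $y$ exactly when $\tau(\alpha x)\ne\tau(\alpha y)$, so it is complete bipartite or empty. For larger $j$, apply (d) to $\binom Vj=\binom V{j-1}\smile\binom V2$.
\end{proof}

Part (b) is the reason for the definition: however many classes are multiplied together, the number $t$ of tests does not increase. Part (e) by itself needs too many tests when $j$ is large. The next lemma lets us replace most of them by a partition.

\begin{lemma}\label{lem:step}
Let $D,K,t$ be positive integers with $2^D\le|\F|$. Suppose that, for every $j\ge1$, the $j$-subsets of $\{0,1,\dots,D\}$ can be partitioned into at most $K^j$ $t$-classes. Then, for every $j\ge1$, the $j$-subsets of $V=\{0,1\}^D$ can be partitioned into at most $(3K)^j$ $(t+3)$-classes.
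\end{lemma}

\begin{proof}
A \emph{node} is a binary string $u$ of length $|u|\le D$. If $|u|<D$, its \emph{children} are $u0$ and $u1$. Let $B_u$ be the set of $x\in V$ with prefix $u$; we say that $u$ \emph{contains} these points. The \emph{level} $\ell_u(x)$ is the length of the longest common prefix of $u$ and $x$. A subset of $V\setminus B_u$ is \emph{$u$-thin} if the levels of its points, listed in nondecreasing order, satisfy
\[
 \ell_1\le\ell_2<\ell_3<\ell_4<\cdots.
\]
So only the two smallest levels may coincide. Sets with at most two points are $u$-thin.

We partition $\binom Vj$ into $\kappa_j$ $(t+3)$-classes by induction on $j$. For $j\le5$ one class suffices, by Lemma~\ref{lem:ops}(e). Let $j\ge6$. The \emph{signature} of $e\in\binom Vj$ at a node $u$ with $|u|<D$ is
\[
 (a,b,c)=\bigl(|e\cap B_{u0}|,\ |e\cap B_{u1}|,\ |e\setminus B_u|\bigr).
\]
We call $u$ an \emph{anchor} of $e$ if $e\setminus B_u$ is $u$-thin and one of the following holds:
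\[
 \text{(A)}\ \ a,b\ge3,\ c=0;\qquad\quad
 \text{(B)}\ \ a,b\ge2,\ c\ge1;\qquad\quad
 \text{(C)}\ \ \{a,b\}=\{1,2\}.
\]

\begin{claim}
Every $e\in\binom Vj$ has exactly one anchor.
\end{claim}

\begin{proof}
Call a node \emph{splitting} if both its children contain points of $e$. An anchor is splitting and contains at least three points of $e$. Let $u_1$ be the splitting node that contains all of $e$. If both children of $u_1$ contain at least three points of $e$, then $u_1$ is an anchor of type (A). Any other splitting node $u$ then has three points of $e\setminus B_u$ at level $|u_1|$, so it is not an anchor.

Otherwise $u_1$ is not an anchor, one of its children contains at most two points, and the other contains at least four. Discard the smaller child, and let $u_2$ be the splitting node containing all remaining points. For $i\ge2$, stop if the signature at $u_i$ satisfies (B) or (C). If it does not, then $u_i$ contains at least four points and has a child with exactly one point. Discard that child, and let $u_{i+1}$ be the splitting node containing all remaining points. The process stops at some node $u^*$. The discarded points form a $u^*$-thin set, so $u^*$ is an anchor, while the earlier $u_i$ are not.

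Every other splitting node $u$ lies within a discarded child or strictly below $u^*$. In the first case, and in the second case when $u^*$ has type (C), it contains at most two points of $e$. If $u$ is strictly below $u^*$ and $u^*$ has type (B), then $e\setminus B_u$ has two points at level $|u^*|$ and a point at a smaller level, so it is not $u$-thin. Hence $u$ is not an anchor.
\end{proof}

We divide the $j$-sets into three groups according to their signature at the anchor.

\medskip\noindent\emph{Group I: signature $(a,b,0)$ or $(a,b-1,1)$, where $a,b\ge3$ and $a+b=j$.}
Fix $a$ and $b$. The sets with anchor $u$ and one of these two signatures are exactly the $j$-sets with $|e\cap B_{u0}|=a$ and $|e\setminus B_u|\le1$. Let $\iota_u\colon B_{u0}\to V$ be the inclusion. Let $\pi_u\colon V\setminus B_{u0}\to V$ be the identity on $B_{u1}$, and let it send all of $V\setminus B_u$ to one point of $B_{u0}$. Then $\pi_u$ is injective on a set precisely when that set has at most one point outside $B_u$. So the sets in question are partitioned by the $(t+3)$-classes
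\[
 \mC_u=\iota_u^{-1}(\mA)*\pi_u^{-1}(\mB),
\]
where $\mA$ and $\mB$ range over the classes already constructed in $\binom Va$ and $\binom Vb$.

For fixed $\mA$ and $\mB$, the union $\bigcup_u\mC_u$ is a $(t+3)$-class by Lemma~\ref{lem:ops}(c). Indeed, let $e\in\mC_u$ and $e'\in\mC_{u'}$ with $u\ne u'$. By symmetry, assume that $u'$ is not a prefix of $u$. Then $B_{u'}$ lies within a child of $u$ or is disjoint from $B_u$. In both cases $|e\cap B_{u'}|\le j-3$, whereas $|e'\cap B_{u'}|\ge j-1$. Thus each pair $(a,b)$ needs at most $\kappa_a\kappa_b$ classes.

\medskip\noindent\emph{Group II: the remaining signatures $(a,b,c)$ of type (B).}
Fix $a,b,c$, and for each node $u$ order $V\setminus B_u$ by level, breaking ties arbitrarily. Regard $\ell_u$ as a map from $V\setminus B_u$ to $\{0,\dots,D\}$. If $c\ge2$, the $u$-thin $c$-sets are partitioned by the $(t+1)$-classes
\[
 \mathcal T_u=\tbinom{V\setminus B_u}{2}\smile\ell_u^{-1}(\mG),
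\]
where $\mG$ ranges over the given classes of $(c-1)$-subsets of $\{0,\dots,D\}$. If $c=1$, use the single class $\mathcal T_u=\binom{V\setminus B_u}{1}$. The sets with anchor $u$ and signature $(a,b,c)$ are then partitioned by the $(t+3)$-classes
\[
 \mC_u=\{e\in\mA:e\subseteq B_{u0}\}*\{e\in\mB:e\subseteq B_{u1}\}*\mathcal T_u,
\]
where $\mA$ and $\mB$ again range over the classes in $\binom Va$ and $\binom Vb$.

For fixed $\mA$, $\mB$ and $\mG$, we can again take the union over $u$. Let $e\in\mC_u$ and $e'\in\mC_{u'}$, where $u'$ is not a prefix of $u$. We have $|e'\cap B_{u'}|=a+b$. If $B_{u'}$ lies within a child of $u$, then $|e\cap B_{u'}|\le\max\{a,b\}\le a+b-2$. If $B_{u'}$ is disjoint from $B_u$, then $\ell_u$ is constant on $B_{u'}$, and thinness gives $|e\cap B_{u'}|\le2\le a+b-2$. So Lemma~\ref{lem:ops}(c) applies, and each signature needs at most $\kappa_a\kappa_bK^{c-1}$ classes.

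\medskip\noindent\emph{Group III: anchor of type (C).}
Let $e$ have an anchor $u$ of type (C), and let $\ell_1\le\ell_2<\dots<\ell_{j-3}$ be the levels of the points of $e\setminus B_u$. Let $P(e)$ be the pair of points with levels $\ell_1,\ell_2$, and put
\[
 L(e)=\{\ell_2,\dots,\ell_{j-3},|u|\},\qquad Q(e)=e\cap B_u .
\]
Fix labelings $\phi_2$ of the $1$-class $\binom V2$ and $\phi_3$ of the $2$-class $\binom V3$. Let $\mG$, with labeling $\phi_{\mG}$, be one of the given classes of $(j-3)$-subsets of $\{0,\dots,D\}$. Let $\mC$ consist of the sets $e$ in Group III with $L(e)\in\mG$, labeled by
\[
 \phi(e)=\bigl(\phi_2(P(e)),\ \phi_{\mG}(L(e)),\ \phi_3(Q(e))\bigr)\in(\F^\times)^{t+3}.
\]
We show that $\mC$ is a $(t+3)$-class, so that Group III needs at most $K^{j-3}$ classes.

Fix $S\in\binom V{j+1}$. Starting from the empty string, repeatedly move to a child that contains at least as many points of $S$ as its sibling, until a point $z\in V$ is reached. Order $V$ by $\ell_z$, breaking ties arbitrarily, and consider the $(t+3)$-class
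\[
 \mC_z=\Bigl(\tbinom V2\smile\ell_z^{-1}(\mG)\Bigr)\smile\tbinom V3 ,
\]
labeled using $\phi_2$, $\phi_{\mG}$ and $\phi_3$. It is enough to prove that $\mC$ and $\mC_z$ have the same members inside $S$, with the same labels. Let $e=\{x_1<\dots<x_j\}\subseteq S$.

Suppose first that $e$ has an anchor $u$ of type (C). Consider a proper prefix of $u$. Its child leading to $u$ contains at least three points of $e$. The other child contains at most two, and if it contains two, then the first child contains all the other $j-2\ge4$ points. So the first child contains at least two more points of $e$ than the second, and hence more points of $S$. It follows that $z\in B_u$. Therefore $\ell_z=\ell_u$ outside $B_u$. Also the least value of $\ell_z$ on $Q(e)$ is $|u|$, because both children of $u$ meet $e$. Thus
\[
 P(e)=\{x_1,x_2\},\qquad L(e)=\{\ell_z(x_2),\dots,\ell_z(x_{j-2})\},\qquad Q(e)=\{x_{j-2},x_{j-1},x_j\}.
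\]
So $e\in\mC$ if and only if $e\in\mC_z$, and the two labels agree.

It remains to check that if $e\in\mC_z$, then $e$ has an anchor of type (C). In this case $\ell_z(x_2)<\dots<\ell_z(x_{j-2})$. Let $u$ be the prefix of $z$ of length $\ell_z(x_{j-2})$. Then $e\cap B_u=\{x_{j-2},x_{j-1},x_j\}$, and $e\setminus B_u$ is $u$-thin. The child of $u$ that does not contain $z$ contains $x_{j-2}$. If it contained all three points, then its sibling would contain at most one point of $S$, contrary to the choice of $z$. Hence $u$ is an anchor of type (C).

\medskip\noindent\emph{Counting the classes.}
Put $y_j=\kappa_j(3K)^{-j}$. For $j\le5$ we have $y_j\le3^{-j}$. For $j\ge6$, the three groups give
\[
 y_j\le\sum_{\substack{a+b=j\\a,b\ge2}}y_ay_b+\sum_{\substack{a+b+c=j\\a,b\ge2,\ c\ge1}}y_ay_b3^{-c}+3^{-j}.
\]
Hence the sums $Y_j=y_2+\dots+y_j$ satisfy $Y_1=0$ and $Y_j\le\frac32Y_{j-1}^2+\frac16$. By induction $Y_j\le\frac13$ for all $j$, and so $\kappa_j\le(3K)^j$.
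\end{proof}

\begin{proposition}\label{prop:partition}
Let $N\ge2$ and $h=\log^*N$, and let $\F$ be sufficiently large in terms of $N$. For every $j\ge1$, the family $\binom{[N]}j$ can be partitioned into at most $3^{hj}$ $(3h+4)$-classes.
\end{proposition}

\begin{proof}
Let $N_0=5$ and $N_{i+1}=2^{N_i-1}$, and take $|\F|\ge N_h$. By Lemma~\ref{lem:ops}(e), the $j$-subsets of $[N_0]$ form a single $4$-class for every $j$. Repeated use of Lemma~\ref{lem:step}, with $D=N_i-1$, partitions the $j$-subsets of $[N_h]$ into at most $3^{hj}$ $(3h+4)$-classes. Let $\operatorname{tw}(0)=1$ and $\operatorname{tw}(i+1)=2^{\operatorname{tw}(i)}$. Induction gives $N_i\ge\operatorname{tw}(i)+2$, so $N_h\ge\operatorname{tw}(h)\ge N$. Now restrict to $[N]$ using Lemma~\ref{lem:ops}(a).
\end{proof}

The number of classes is exponential in $j$. We can afford this because parts containing $j$ vertices of a typical set will be exponentially rare. To profit from their rarity, we need a way to identify one such part whose cost depends on the number of candidates, rather than on the total number of parts.

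\begin{lemma}\label{lem:hash}
Let $q$ be a prime, and let $(T,P)$ be a random pair of sets with $T\subseteq P\subseteq[s]$. There is a deterministic map $\psi\colon2^{[s]}\to\{0,1,\dots,q\}$ such that, with probability at least $1-(\E|P|+2)/q$,
\begin{equation}\label{eq:hash}
 \psi(T-i'+i)\ne\psi(T)\qquad\text{for all $i'\in T$ and $i\in P\setminus T$}.
\end{equation}
\end{lemma}

\begin{proof}
We choose $\psi$ at random, independently of $(T,P)$. Put $\psi(\emptyset)=0$. To define $\psi$ on $d$-sets with $d\ge1$, take independent uniform $z,v_1,\dots,v_s\in\F_q^d$ and $b_1,\dots,b_s\in\F_q$. If $(v_i)_{i\in T}$ is a basis, let $\lambda_T$ be the linear functional with $\lambda_T(v_i)=b_i$ for $i\in T$, and let $\psi(T)=\lambda_T(z)\in\{0,\dots,q-1\}$. Otherwise let $\psi(T)=q$.

Fix $T\subseteq P$ with $T\ne\emptyset$. The vectors indexed by $T$ fail to be a basis with probability at most $\sum_{l\ge1}q^{-l}\le2/q$. Given that they are a basis, each of the following $|P|$ events has probability $1/q$:
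\[
 \lambda_T(v_i)=b_i\quad(i\in P\setminus T),\qquad\quad z\in\operatorname{span}\{v_l:l\in T-i'\}\quad(i'\in T).
\]
Suppose that $T$ gives a basis and none of these events occurs, and let $T'=T-i'+i$. If $T'$ does not give a basis, then $\psi(T')=q\ne\psi(T)$. Otherwise $\lambda_{T'}-\lambda_T$ is nonzero at $v_i$ and vanishes on the hyperplane $\operatorname{span}\{v_l:l\in T-i'\}$. Its kernel is therefore this hyperplane, which does not contain $z$. So~\eqref{eq:hash} fails with probability at most $(|P|+2)/q$. Averaging over $(T,P)$ gives a suitable $\psi$.
\end{proof}

\begin{proposition}\label{prop:global}
Let $r\ge2$, $K\ge1$ and $t\ge0$ be integers. Suppose that, for every $j\ge1$, the family $\binom{[r]}j$ can be partitioned into at most $K^j$ $t$-classes. Then
\[
 m(r)\ge\frac{1}{2^{t+30}K^4r}.
\]
\end{proposition}

\begin{proof}
Let $s=4Kr$, and let $V$ be the disjoint union of \emph{parts} $V_1,\dots,V_s$, each a copy of $[r]$. Put $n=|V|=sr$. For $X\subseteq V$, write
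\[
 X_i=X\cap V_i,\qquad T_j(X)=\{i\in[s]:|X_i|\ge j\}.
\]
Use the given partitions in every part, except that for $j=1$ we use the single class of all singletons. For a $j$-subset $e$ of a part, let $\chi(e)\in\{0,\dots,K^j-1\}$ be the index of its class and let $\phi(e)$ be its label. We take $\chi(e)=0$ when $|e|\le1$. Put $\Phi(X)=\prod_{i\in T_1(X)}\phi(X_i)\in(\F^\times)^t$.

\medskip\noindent\emph{Good sets.}
Let $A$ be a uniformly random $(r-1)$-subset of $V$. For $j\ge1$,
\[
 \E|T_j(A)|\le s\binom rj\Bigl(\frac rn\Bigr)^j\le r(4K)^{1-j}.
\]
Let $J$ be the least integer with $(4K)^J\ge4r$. Then $T_{J+1}(A)$ is nonempty with probability at most $1/4$. For $2\le j\le J+1$, put $\mu_j=r(4K)^{2-j}$, so that $\E|T_{j-1}(A)|\le\mu_j$ and $\mu_j>1/4$. Choose a prime $q_j$ with $2^{j+5}\mu_j\le q_j\le2^{j+6}\mu_j$. Let $\psi_j$ be the map given by Lemma~\ref{lem:hash} for $q_j$ and the pair $(T_j(A),T_{j-1}(A))$.

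Call an $(r-1)$-set $A$ \emph{good} if $T_{J+1}(A)=\emptyset$ and, for each $2\le j\le J+1$, property~\eqref{eq:hash} holds for $\psi_j$ and $(T_j(A),T_{j-1}(A))$. Goodness depends only on the sizes $|A_i|$. Since $(\mu_j+2)/q_j\le9\cdot2^{-j-5}$, the proportion of sets that are not good is at most $1/4+9/64<1/2$.

\medskip\noindent\emph{The checksum.}
For $2\le j\le J+1$, put $R_j=3K^jq_j$ and $W_j=2(R_2+\dots+R_{j-1})+R_j$. We have $R_j\le3\cdot2^{10-j}K^2r$, so $2\sum_jR_j<2^{12}K^2r$. Choose a prime $p$ with $2^{12}K^2r\le p\le2^{13}K^2r$. Then $p>s$, and the open intervals $I_j=(W_j-R_j,W_j+R_j)$ are pairwise disjoint subsets of $(0,p)$. For $X\subseteq V$, define the integer
\[
 g(X)=\sum_{i=1}^s\chi(X_i)+\sum_{j=2}^{J+1}\Bigl(W_j|T_j(X)|+2K^j\psi_j(T_j(X))\Bigr).
\]
Removing a vertex that is alone in its part does not change $g$. Other removals can be read off from $g$ as follows.

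\begin{claim}\label{cl:g}
Let $X\in\binom Vr$, and let $x\in X_i$ and $x'\in X_{i'}$, where $|X_i|,|X_{i'}|\ge2$. If $X-x$ and $X-x'$ are good and $g(X-x)\equiv g(X-x')\pmod p$, then $i=i'$ and $\chi(X_i-x)=\chi(X_i-x')$.
\end{claim}

\begin{proof}
Let $j=|X_i|$. As $X-x$ is good, $2\le j\le J+1$. Removing $x$ deletes $i$ from $T_j$ and changes no other $T_l$. Hence
\begin{equation}\label{eq:drop}
 g(X)-g(X-x)=W_j+2K^j\bigl(\psi_j(T_j(X))-\psi_j(T_j(X-x))\bigr)+\Delta,
\end{equation}
where $\Delta=\chi(X_i)-\chi(X_i-x)$ satisfies $|\Delta|<K^j$. In particular, \eqref{eq:drop} lies in $I_j$. The same reasoning applies to $x'$, with a corresponding term $\Delta'$. The two differences lie in $(0,p)$ and are congruent modulo $p$, so they are equal, and $|X_{i'}|=j$. Since $|\Delta-\Delta'|<2K^j$, we obtain
\[
 \psi_j(T_j(X-x))=\psi_j(T_j(X-x'))\qquad\text{and}\qquad\Delta=\Delta'.
\]
Suppose that $i\ne i'$, and put $A=X-x$. Then $T_j(X-x')=T_j(A)-i'+i$, where $i'\in T_j(A)$ and $i\in T_{j-1}(A)\setminus T_j(A)$. This contradicts the goodness of $A$. So $i=i'$, and $\Delta=\Delta'$ gives the equality of the colors.
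\end{proof}

Now define
\[
 \sigma(A)=\Bigl(|T_1(A)|,\ \sum_{i\in T_1(A)}i,\ \ g(A)+\sum_{i\in T_1(A)}i^2\Bigr)\in\F_2\times\F_p\times\F_p .
\]
By averaging, there are $\sigma_0$ and $\alpha\in\F^t$ for which the family
\[
 \mF=\Bigl\{A\in\tbinom V{r-1}:A\text{ is good},\ \sigma(A)=\sigma_0,\ \alpha\Phi(A)\text{ passes}\Bigr\}
\]
has size at least $2^{-t-2}p^{-2}\binom n{r-1}$. Our $r$-graph is
\[
 \mH=\{A+y:A\in\mF,\ y\text{ lies in a part disjoint from }A\}.
\]

\begin{claim}
$\mH$ is a $\{0,2\}$-graph.
\end{claim}

\begin{proof}
Let $S$ be an $(r+1)$-set containing an edge $S-x=A+y$, where $A\in\mF$ and the part of $y$ is disjoint from $A$. Let $S-x'=A'+y'$ be any edge in $S$, written in the same way. The sets $U=T_1(S)\setminus T_1(A)$ and $U'=T_1(S)\setminus T_1(A')$ each have one or two elements. The first two coordinates of $\sigma$ show that $|U|=|U'|$ and that $U$ and $U'$ have the same sum modulo $p$.

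Suppose that $|U|=2$. Then each of $x,y,x',y'$ is the only vertex of $S$ in its part, so $g(A)=g(S)=g(A')$. By the third coordinate of $\sigma$, the sets $U$ and $U'$ also have the same sum of squares modulo $p$. As $p$ is odd, they have the same product modulo $p$, and hence $U=U'$ and $A=A'$. Thus the edges in $S$ are exactly $A+x$ and $A+y$.

Suppose that $|U|=1$. Then $U=U'=\{l\}$ for some $l$, and $y,y'\in V_l$. If $x\in V_l$, then $A=A'=S\setminus V_l$, and again the edges in $S$ are exactly $A+x$ and $A+y$.

In the remaining case $S_l=\{y\}$, so $y'=y$, and both $x$ and $x'$ lie in parts that contain at least two vertices of $X=S-y$. Here $T_1(A)=T_1(A')$, so $g(A)\equiv g(A')\pmod p$. Let $V_i$ be the part of $x$, and let $\mC$ be the class of $A_i$. By Claim~\ref{cl:g}, we have $x'\in S_i$ and $S_i-x'\in\mC$.

Conversely, take any $x''\in S_i$ with $S_i-x''\in\mC$. The set $A''=X-x''$ has the same part sizes and the same colors $\chi$ as $A$. So it is good, it is disjoint from $V_l$, and $\sigma(A'')=\sigma_0$. Therefore $A''\in\mF$ if and only if $S_i-x''\in\mC[\beta]$, where
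\[
 \beta=\alpha\prod_{i'\in T_1(A)-i}\phi(A_{i'})
\]
does not depend on $x''$. The edges of $\mH$ in $S$ thus correspond to the edges of $\mC[\beta]$ in $S_i$, and there are $0$ or $2$ of these.
\end{proof}

It remains to count the edges. If $A+y=A'+y'$ are two representations of an edge, then the second coordinate of $\sigma$ puts $y$ and $y'$ in the same part, so $y=y'$. Each $A\in\mF$ is disjoint from at least $s-r\ge3s/4$ parts. Using $n\binom n{r-1}\ge r\binom nr$, we get
\[
 |\mH|\ge\frac{3n}{4}|\mF|\ge\frac{r}{2^{t+3}p^2}\binom nr\ge\frac{1}{2^{t+29}K^4r}\binom nr .
\]
Since $n\ge r^2$, Lemma~\ref{lem:blow} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h=\log^*r$. By Proposition~\ref{prop:partition}, we may apply Proposition~\ref{prop:global} with $K=3^h$ and $t=3h+4$. This gives
\[
 m(r)\ge\frac{2^{-34}\cdot648^{-h}}{r}\ge\frac{2^{-34-10h}}{r}.
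\]
The ratio $M_{\le2}(n,r)/\binom nr$ is nonincreasing in $n$, so it is at least $m(r)$ for every $n\ge r$.
\end{proof}

\section{Proof for larger even counts}\label{sec:even}

For Theorem~\ref{thm:even}, it is enough to find a dense family of $(r-1)$-sets with boundedly many members in each $(r+1)$-set. We use a small instance of the construction of Dvir and Lovett~\cite{DL}, and include its short proof.

\begin{lemma}\label{lem:evasive}
Let $q\ge5$ be a prime, and define $F=(F_1,F_2)\colon\F_q^5\to\F_q^2$ by
\[
 F_1(y)=\sum_{i=1}^5y_i^i,\qquad F_2(y)=\sum_{i=1}^5i\,y_i^i .
\]
Each fiber of $F$ meets each affine plane in at most $20$ points.
\end{lemma}

\begin{proof}
Parametrize the plane as $y=y^0+Xw+Yw'$, where the last nonzero coordinates of $w$ and $w'$ are $w_a=1$ and $w'_b=1$, with $a>b$. Give $X$ weight $b$ and $Y$ weight $a$. Up to terms of weight less than $ab$, we have $y_a^a=X^a$, $y_b^b=Y^b$, and $y_i^i=0$ for $i\notin\{a,b\}$.

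Let $Z$ be the intersection of the plane with a fiber. Both $F_2-bF_1$ and $F_2-aF_1$ are constant on $Z$, and $a-b\ne0$ in $\F_q$. So on $Z$, each of $X^a$ and $Y^b$ agrees with a polynomial whose terms have weight less than $ab$. By induction on the weight, every polynomial agrees on $Z$ with a linear combination of the monomials $X^iY^l$ with $i<a$ and $l<b$. Every function $Z\to\F_q$ is given by a polynomial, so $|Z|\le ab\le20$.
\end{proof}

\begin{lemma}\label{lem:twenty}
Let $r\ge2$ and $n=r^2$. There is a family $\mF\subseteq\binom{[n]}{r-1}$ with $|\mF|\ge\frac1{128r^2}\binom n{r-1}$ such that each $(r+1)$-set contains at most $20$ members of $\mF$.
\end{lemma}

\begin{proof}
Choose a prime $q$ with $4r\le q\le8r$. Take independent uniform vectors $z,v_1,\dots,v_n\in\F_q^{r-1}$ and $b_1,\dots,b_n\in\F_q^5$. Call an $(r-1)$-set $A$ \emph{generic} if
\begin{enumerate}[(i)]
\item $(v_x)_{x\in A}$ is a basis, and all coordinates of $z$ in this basis are nonzero;
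\item the vectors $b_y-\lambda_A(v_y)$ with $y\notin A$ are pairwise linearly independent, where $\lambda_A\colon\F_q^{r-1}\to\F_q^5$ is the linear map with $\lambda_A(v_x)=b_x$ for $x\in A$.
\end{enumerate}
Condition (i) fails with probability at most $(r+1)/q\le3/8$. Given (i), the vectors in (ii) are independent and uniform, so (ii) fails with probability at most $\binom n2\cdot2q^{-4}\le1/256$. Fix an outcome in which at least half of the $(r-1)$-sets are generic. Let $\mF$ be a largest family of generic sets on which $F(\lambda_A(z))$ is constant. Then $|\mF|\ge\frac1{2q^2}\binom n{r-1}$, which gives the required size.

Let $S=A\cup\{y,y'\}$ be an $(r+1)$-set with $A\in\mF$. The set $\Pi=\{\xi\in\F_q^S:\sum_x\xi_xv_x=z\}$ is an affine plane with coordinates $\xi_y,\xi_{y'}$. On $\Pi$ we have
\[
 \sum_{x\in S}\xi_xb_x=\lambda_A(z)+\xi_y\bigl(b_y-\lambda_A(v_y)\bigr)+\xi_{y'}\bigl(b_{y'}-\lambda_A(v_{y'})\bigr).
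\]
By (ii), the map $\xi\mapsto\sum_x\xi_xb_x$ sends $\Pi$ bijectively onto an affine plane in $\F_q^5$. By (i), each $A'\in\mF$ inside $S$ is the support of a point of $\Pi$, and this point is sent to $\lambda_{A'}(z)$. Distinct members of $\mF$ inside $S$ thus give distinct points of one plane in one fiber of $F$. Now apply Lemma~\ref{lem:evasive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
The upper bound follows by averaging over $(r+1)$-sets. For the lower bound, take $n$ and $\mF$ from Lemma~\ref{lem:twenty}. Form $\mF'$ by keeping each member of $\mF$ independently with probability $1/2$. Let $\mH$ consist of the $r$-sets that contain an odd number of members of $\mF'$.

For an $(r+1)$-set $S$, the pairs $S\setminus A$ with $A\in\mF'$ and $A\subseteq S$ form a graph on $S$ with at most $20$ edges. The set $S-x$ belongs to $\mH$ exactly when $x$ has odd degree in this graph. Hence $\mH$ is $20$-even.

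Each $r$-set contains at most $20$ members of $\mF$, so at least $(n-r+1)|\mF|/20$ of the $r$-sets contain a member. Each of these lies in $\mH$ with probability $1/2$. Some outcome therefore satisfies
\[
 |\mH|\ge\frac{n-r+1}{40}\cdot\frac1{128r^2}\binom n{r-1}=\frac1{5120\,r}\binom nr .
\]
Lemma~\ref{lem:blow} gives $m_{\le2k}(r)\ge m_{\le40}(r)\ge1/(10240\,r)\ge2^{-14}/r$.
\end{proof}

\section{Concluding remarks}\label{sec:con}

Theorem~\ref{thm:main} determines the exponent of $r$ in Problem~\ref{prob}, but it stops short of the order of magnitude.

\begin{problem}
Is $m(r)=\Theta(1/r)$?
\end{problem}

By Proposition~\ref{prop:global}, the answer would be yes if Proposition~\ref{prop:partition} held with at most $K^j$ $t$-classes for absolute constants $K$ and $t$. That strengthening is false. Fix $K$ and $j$, and let $N$ be large. By Ramsey's theorem, some class contains all $j$-subsets of a $(j+1)$-set. Averaging over $\alpha$ then gives $(j+1)2^{-t}\le2$, which fails once $j$ is large. So the factor $2^{O(\log^*r)}$ cannot be removed merely by improving the partition.

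It would also be interesting to lower the threshold $k\ge20$ in Theorem~\ref{thm:even}. For $2\le k\le19$, our results place $m_{\le2k}(r)$ between $2^{-O(\log^*r)}/r$ and $2k/(r+1)$.

\end{document}
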